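\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\KK}{\mathbb K}
\newcommand{\Zset}{\mathbb Z}
\newcommand{\Qset}{\mathbb Q}
\newcommand{\Cset}{\mathbb C}
\newcommand{\Nset}{\mathbb N}
\newcommand{\UU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\g}{\mathfrak g}
\newcommand{\pp}{\mathfrak p}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\Sig}{\Sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\lcor}{\langle}
\newcommand{\rcor}{\rangle}
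\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Span}{Span}

\begin{document}
\title[Polynormality for all values of $q$]
{Polynormal generators of quantum Schubert ideals for all values of $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yakimov used the fundamental representations of a simple Lie algebra $\g$ to
construct polynormal generating sequences for the torus invariant prime ideals
of the quantum nilpotent algebras $\UU^w_-(\g)$, in characteristic $0$ and for
transcendental $q$. He conjectured that these sequences generate the ideals over
every field and for every $q$ which is not a root of unity. We prove the
conjecture. Our theorem holds for all symmetrizable Kac--Moody algebras, all
commutative base rings and all units $q$. It also determines the successive
quotients of the sequences and removes their redundant terms. We deduce that, for
simple $\g$, generalized quantum minors suffice as generators exactly in types $A$
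and $B_2$. We also show that the torus invariant primes of quantum Grassmannians
are generated by polynormal sequences of Pl\"ucker coordinates whenever $q$ is
not a root of unity.
\end{abstract}
\maketitle

\section{Introduction}

The quantum nilpotent algebras $\UU^w_-$ of De Concini--Kac--Procesi and Lusztig
are attached to a symmetrizable Kac--Moody algebra $\g$, an element $w$ of its
Weyl group, a field $\KK$ and a scalar $q\in\KK^*$ which is not a root of unity.
They quantize the coordinate rings of Schubert cells, and they include the
algebras of quantum matrices. Their torus invariant prime ideals $I_w(y)$ are
indexed by the elements $y\le w$ of the Weyl group \cite{Y1,LY}.

Goodearl and Lenagan \cite{GLen} conjectured that each invariant prime of quantum
matrices is generated by a polynormal sequence of quantum minors. Yakimov
\cite{Y} proved this when $\KK$ has characteristic $0$ and $q$ is transcendental
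over $\Qset$. Under these hypotheses he showed, for every finite dimensional
simple $\g$, that $I_w(y)$ has a polynormal generating sequence formed by matrix
coefficients of the fundamental representations \cite[Theorem 3.4]{Y}. The
hypotheses come from a theorem of Joseph \cite{J}, whose proof specializes $q$ to
$1$. Without them Yakimov obtained polynormal sequences from an unspecified finite
set of representations. He conjectured in \cite[Remark 4.5]{Y} that the
fundamental ones always suffice; this was known for the primes of height one.

Later Casteels \cite{Cas} proved that the invariant primes of quantum matrices
are generated by the quantum minors which they contain, for every $q$ which is not
a root of unity. Launois, Lenagan and Nolan \cite{LLN} proved the analog of the
Goodearl--Lenagan conjecture for quantum Grassmannians, for $q$ transcendental over
the prime field. Goodearl and Launois \cite{GLa} extended normal separation and
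catenarity, which are the applications of polynormality in \cite{Y}, to all CGL
extensions.

In this paper we prove Yakimov's conjecture, with no hypotheses on the base ring
or the parameter. We work with the standard integral form $A_w$ of the quantized
coordinate ring of the Schubert cell. It is defined, together with its ideals
$I_w(y)$, for every symmetrizable $\g$, every commutative ring $\KK$ and every
unit $q$. Theorem \ref{main} gives an explicit polynormal generating sequence
$d_{b_1},\dots,d_{b_n}$ of $I_w(y)$, made of matrix coefficients of fundamental
representations and indexed independently of $\KK$ and $q$. Only the fundamental
weights at the descents of $y$ are needed. Moreover, the ideals
$J_k=d_{b_1}A_w+\dots+d_{b_k}A_w$ satisfy
\[
J_k/J_{k-1}\cong A_w/I_w(z_k)\ne0
\]
for explicit elements $z_k\le w$. So for the algebras $\UU^w_-$ the polynormal
sequence is a filtration by invariant prime factors, and no term lies in the
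ideal generated by the previous ones. This strengthens \cite[Theorem 3.4]{Y} for
transcendental $q$ as well. On the way we remove the hypotheses from Joseph's
theorem (Theorem \ref{joseph}). These results are in Section \ref{poly}.

The proof replaces specialization by the triangularity of canonical bases in
tensor products, an idea of Lusztig \cite[\S27.3]{L}; see also \cite{BW}.
Normality comes from the $R$-matrix, as in \cite{BG,Y}. Our model is the classical
case $q=1$. There the linear definedness of Schubert varieties is due to
Ramanathan \cite{Ra}, and it also follows from standard monomial theory
\cite{Li,LaL}. The rule for the elements $z_k$ is that of the $K$-theoretic
Chevalley formula of Pittie and Ram \cite{PR}. Littelmann and Seshadri \cite{LiS}
realized that formula by a filtration, and Lenart and Shimozono \cite{LSh} extended
it to Kac--Moody groups.

Yakimov remarked in \cite{Y} that generation by quantum minors should not be
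expected outside type $A$. In Section \ref{minors} we settle this for all simple
$\g$, allowing all generalized quantum minors and two-sided generation. They
suffice if and only if $\g$ is of type $A$ or $B_2$. In Section \ref{grass} we
extend the theorem of Launois, Lenagan and Nolan from transcendental $q$ to all
$q$ which are not roots of unity.

We end with a convention. Unless more is said, $\KK$ is a nonzero commutative
ring and $q$ is a unit of $\KK$. We speak of the $I_w(y)$ as the invariant
primes only when $\KK$ is a field and $q$ is not a root of unity. Their primality
is not used in Sections \ref{poly} and \ref{minors}.

\section{Quantized nilpotent algebras and canonical bases}

\subsection{}
In this section we fix notation and state the known results which we use. Let
$\g$ be a symmetrizable Kac--Moody algebra with simple roots $\al_i$, fundamental
weights $\om_i$ $(1\le i\le r)$, weight lattice $P$ and root lattice $Q$. Put
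$P^+=\sum\Nset\om_i$ and $Q^+=\sum\Nset\al_i$, and write $\nu'>\nu$ if
$\nu'-\nu\in Q^+\setminus\{0\}$. The invariant form $\lcor.,.\rcor$ is normalized
so that the integers $\lcor\al_i,\al_i\rcor/2$ are positive and relatively prime.
Then $\lcor P,Q\rcor\subseteq\Zset$.

Let $W$ be the Weyl group with its Bruhat order, and let
$W^{\le z}=\{x\mid x\le z\}$. Denote by $W_\la$ the stabilizer of $\la\in P^+$,
and call $\la$ regular if $W_\la=\{1\}$. Cosets of $W_\la$ are ordered by their
shortest elements. Thus
\[
W^{\le z}W_\la=\{x\in W\mid xW_\la\le zW_\la\},
\]
and this is a lower set of $W$. We need two results of Deodhar; see
\cite[Theorem 2.6.1]{BB} for the first and \cite{De}, \cite[\S3]{LSh} for the second.
\begin{enumerate}
\item[(D1)] $xW_{\la+\mu}\le zW_{\la+\mu}$ if and only if $xW_\la\le zW_\la$ and
$xW_\mu\le zW_\mu$.
\item[(D2)] If $xW_\la\le zW_\la$, then $\{z'\in zW_\la\mid z'\ge x\}$ has a least
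element.
\end{enumerate}

\subsection{}
Let $t$ be an indeterminate and $\cA=\Zset[t^{\pm1}]$. We use the quantized
enveloping algebra of $\g$ over $\Qset(t)$ with the coproduct of \cite{L,Y},
\[
\Delta(E_i)=E_i\otimes1+K_{\al_i}\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes K_{-\al_i}+1\otimes F_i,
\]
where $K_\ga$ acts on vectors of weight $\nu$ by $t^{\lcor\ga,\nu\rcor}$. Let
$\UU_\pm$ be the divided power $\cA$-forms of its two halves, specialized to $\KK$
by $t\mapsto q$. Let $V(\la)=\UU_-v_\la$ be the corresponding specialization of
the irreducible module of highest weight $\la\in P^+$. It is free over $\KK$, with
canonical basis $\{G(b)\mid b\in B(\la)\}$. Here $B(\la)$ is the crystal at
$t=\infty$, with its usual maps $\wt,\ve_i,\vp_i,\te_i,\tf_i$. We write
$\te_i^{\max}b$ and $\tf_i^{\max}b$ for the highest and lowest elements of the
$i$-string of $b$. For $\nu\in W\la$, let $u_\nu\in B(\la)$ be the extremal element
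of weight $\nu$, and put $v_\nu=G(u_\nu)$.

For this coproduct the tensor product rule reads
\begin{equation}\label{rule}
\begin{gathered}
\tf_i(b\otimes c)=
\begin{cases}
\tf_ib\otimes c,&\ve_i(b)\ge\vp_i(c),\\
b\otimes\tf_ic,&\ve_i(b)<\vp_i(c),
\end{cases}\\
\vp_i(b\otimes c)=\vp_i(b)+\max(0,\vp_i(c)-\ve_i(b)),\\
\ve_i(b\otimes c)=\ve_i(c)+\max(0,\ve_i(b)-\vp_i(c)).
\end{gathered}
\end{equation}
The homomorphism $\iota=\iota_{\la,\mu}\colon V(\la+\mu)\to V(\la)\otimes V(\mu)$
with $v_{\la+\mu}\mapsto v_\la\otimes v_\mu$ is defined over $\cA$, and it sends
$v_{x(\la+\mu)}$ to $v_{x\la}\otimes v_{x\mu}$ for all $x\in W$. It identifies
$B(\la+\mu)$ with the connected component of $u_\la\otimes u_\mu$ in
$B(\la)\otimes B(\mu)$. That is, over $\cA$ and for $b\otimes c\in B(\la+\mu)$,
\begin{equation}\label{lattice}
\iota G(b\otimes c)-G(b)\otimes G(c)\in
\sum_{b',c'}t^{-1}\Zset[t^{-1}]\,G(b')\otimes G(c').
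\end{equation}
See \cite[Chapters 19, 20]{L}. The Demazure modules and their opposites are
\[
V_x(\la)=\UU_+v_{x\la},\qquad V^x(\la)=\UU_-v_{x\la}.
\]
The form of the coproduct gives
\begin{equation}\label{coalg}
\iota V_x(\la+\mu)\subseteq V_x(\la)\otimes V_x(\mu),\qquad
\iota V^x(\la+\mu)\subseteq V^x(\la)\otimes V^x(\mu).
\end{equation}

Parts (a)--(c) of the next theorem are in \cite[\S\S3--4]{K1} and
\cite[\S8.2]{K2}, and part (d) is in \cite[\S\S3--4]{K3}.

\begin{theorem}[Kashiwara]\label{kash}
Let $\la\in P^+$ and $x\in W$.

{\rm(a)} Each canonical basis element of $\UU_\pm$ sends $v_{x\la}$ to zero or to
a canonical basis element, and the nonzero images of distinct elements are
distinct. Hence $V_x(\la)$ and $V^x(\la)$ are spanned by the $G(b)$ with $b$ in
subsets $B_x(\la)$ and $B^x(\la)$ which do not depend on $(\KK,q)$. The set
$B_x(\la)$ is finite.

{\rm(b)} If $s_ix>x$, then
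\[
b\in B_{s_ix}(\la)\Leftrightarrow\te_i^{\max}b\in B_x(\la),\qquad
b\in B^x(\la)\Leftrightarrow\tf_i^{\max}b\in B^{s_ix}(\la).
\]

{\rm(c)} The intersection of $B^x(\la)$ with an $i$-string is empty, is the whole
string, or is its lowest element.

{\rm(d)} For each $N\ge1$ there is a map $\sigma_N\colon B(\la)\to B(N\la)$ which
multiplies $\wt,\ve_i,\vp_i$ by $N$ and satisfies
$\sigma_N\tf_i=\tf_i^N\sigma_N$. For each $b$ there is an $N$ such that
$\sigma_N(b)\in B(N\la)\subseteq B(\la)^{\otimes N}$ has the form
\begin{equation}\label{path}
\sigma_N(b)=u_{\nu_1}\otimes\dots\otimes u_{\nu_N},\qquad\nu_j\in W\la.
\end{equation}
\end{theorem}

The weights $\nu_j$ are the directions of the Lakshmibai--Seshadri path of $b$.

\subsection{}\label{algebras}
Let $V(\la)^*$ be the graded dual of $V(\la)$, with the basis $\{\xi_b\}$ dual to
$\{G(b)\}$. Then
\[
R^+=\bigoplus_{\la\in P^+}V(\la)^*,\qquad\xi\eta=(\xi\otimes\eta)\circ\iota,
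\]
is an associative algebra. By \eqref{coalg} it has the two-sided ideals
\[
Q(x)^+=\bigoplus_\la V_x(\la)^\perp,\qquad Q(x)^-=\bigoplus_\la V^x(\la)^\perp.
\]
Call a submodule of $R^+$ \emph{based} if it is spanned by some of the $\xi_b$.
The ideals $Q(x)^\pm$ are based.

Fix $w\in W$. For $u\in\UU_+$ write $\Delta(u)=\sum u_1K_{\deg u_2}\otimes u_2$
with $u_1,u_2\in\UU_+$ homogeneous. The graded dual of $\UU_+$ is a $Q^+$-graded
algebra under $(fg)(u)=\sum f(u_1)g(u_2)$. For $\xi\in V(\la)^*$ define an element
$d_\xi$ of it by
\[
d_\xi(u)=\xi(uv_{w\la}),\qquad\text{and put }d_b=d_{\xi_b}.
\]
The degree of $d_b$ is $\wt b-w\la$, and the kernel of $d$ on $V(\la)^*$ is
$V_w(\la)^\perp$. Applying $\Delta(u)$ to $v_{w\la}\otimes v_{w\mu}$ gives
\begin{equation}\label{mult}
d_{\xi\eta}=q^{\lcor w\la,\ga\rcor}d_\xi d_\eta
\quad\text{if $\xi\in V(\la)^*$, $\eta\in V(\mu)^*$ and $d_\eta$ has degree $\ga$.}
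\end{equation}
The elements $e^\mu=\xi_{u_{w\mu}}$ satisfy $e^\mu e^{\mu'}=e^{\mu+\mu'}$,
$d_{e^\mu}=1$ and $d_{\xi e^\mu}=d_\xi$. Therefore
\[
A_w=\{d_\xi\mid\xi\in V(\la)^*,\ \la\in P^+\}
\]
is a subalgebra. For a based right ideal $L$ of $R^+$ put
$d(L)=\bigcup_\la d(L\cap V(\la)^*)$. This is a graded right ideal of $A_w$, which
is two-sided if $L$ is. It depends only on the components of $L$ with $\la$
regular. If $\xi\in V(\la)^*$, $\xi'\in V(\mu)^*$ and $d_\xi=d_{\xi'}$, then
$\xi e^\mu-\xi'e^\la\in Q(w)^+$. Consequently
\begin{equation}\label{sat}
d_\xi\in d(L)\iff\xi e^\mu\in L+Q(w)^+\ \text{ for some regular }\mu.
\end{equation}
The \emph{quantum Schubert ideals} of $A_w$ are
\[
I_w(y)=d(Q(y)^-),\qquad y\in W.
\]
By Theorem \ref{kash}(a), the $d_b$ with $b\in B_w(\la)$ are distinct elements of
the basis dual to the canonical basis of $\UU_+$, and $d_b=0$ for the other
$b\in B(\la)$. So $A_w$ and $I_w(y)$ are spanned by subsets of the dual canonical
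basis, and these subsets do not depend on $(\KK,q)$.

\subsection{}
Suppose that $\KK$ is a field and $q$ is not a root of unity. Then the $V(\la)$
are irreducible (see \cite{Ta} for the Kac--Moody case), so $R^+$ and $Q(x)^\pm$
are the objects denoted in the same way in \cite{Y}. By \eqref{mult}, the map
$\xi(e^\la)^{-1}\mapsto d_\xi$, $\xi\in V(\la)^*$, identifies the algebra of such
fractions modulo $Q(w)^+$ with $A_w$. A different normalization of the extremal
vectors only rescales the $d_\xi$. We can therefore restate
\cite[Theorems 2.2, 2.3, 3.1]{Y}, and their Kac--Moody version \cite[\S2.4]{LY},
as follows.

\begin{theorem}[Yakimov]\label{ident}
Let $\KK$ be a field and let $q$ not be a root of unity. Pairing with the
$R$-matrix of $w$ defines an antiisomorphism $\psi_w\colon A_w\to\UU^w_-$ which
takes degree $\ga$ to degree $-\ga$. The torus invariant prime ideals of
$\UU^w_-$ are the $\psi_w(I_w(y))$ with $y\le w$.
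\end{theorem}

\section{Polynormal generating sets of the ideals $I_w(y)$}\label{poly}

\subsection{}
In this section we prove the main theorem. The group $P$ acts on $A_w$ by
$\mu\cdot a=q^{\lcor\mu,\ga\rcor}a$ for $a$ of degree $\ga$. A sequence in a ring
is \emph{polynormal} if each term is normal modulo the ideal generated by the
previous terms. Following \cite{Y}, a sequence $a_1,\dots,a_n$ of homogeneous
elements of $A_w$ is \emph{$P$-polynormal} if there are $\mu_k\in P$ such that
$a_ka-(\mu_k\cdot a)a_k$ lies in the ideal generated by $a_1,\dots,a_{k-1}$ for
all $a\in A_w$.

We begin with three lemmas on crystals. They express familiar properties of
Lakshmibai--Seshadri paths and their defining chains, cf.\ \cite{Li,LiS,LSh}. We
derive them from Theorem \ref{kash} in the form which we need. For $b\in B(\la)$
put
\[
\Ga(b)=\{x\in W\mid b\in B^x(\la)\}.
\]

\begin{lemma}\label{final}
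{\rm(a)} If $\vp_i(b)=0$, then $s_i\Ga(b)=\Ga(b)$. If $\vp_i(b)=1$, then
$\Ga(\tf_ib)=\Ga(b)\cup s_i\Ga(b)$. If $\vp_i(b)\ge2$, then $\Ga(\tf_ib)=\Ga(b)$.

{\rm(b)} We have $\Ga(b)=W^{\le\kappa}W_\la$ for some $\kappa\in W$. For
$b=u_{x\la}$ one can take $\kappa=x$.

{\rm(c)} If $b\otimes c\in B(\la+\mu)\subseteq B(\la)\otimes B(\mu)$, then
$\Ga(b\otimes c)W_\la=\Ga(b)$ and $\Ga(b\otimes c)\subseteq\Ga(c)$.
\end{lemma}

\begin{proof}
(a) Let $b_0=\tf_i^{\max}b$. By Theorem \ref{kash}(c), $\Ga(b)\subseteq\Ga(b_0)$,
and $\Ga$ is constant on the string with $b_0$ removed. If $x<s_ix$, then Theorem
\ref{kash}(b), applied to $b$ and to $b_0$, gives
\[
x\in\Ga(b)\iff s_ix\in\Ga(b_0)\iff x\in\Ga(b_0).
\]
Hence $\Ga(b_0)=\Ga(b)\cup s_i\Ga(b)$, and (a) follows.

(b) By weights, $\Ga(u_\la)=W_\la$. Every $b$ is obtained from $u_\la$ by the
operators $\tf_i$, and
$W^{\le\kappa}\cup s_iW^{\le\kappa}=W^{\le\max(\kappa,s_i\kappa)}$. This proves
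the first claim. The second holds because
$u_{x\la}=\tf_{i_1}^{\max}\cdots\tf_{i_l}^{\max}u_\la$ for a reduced expression
$x=s_{i_1}\cdots s_{i_l}$.

(c) The inclusion follows from \eqref{lattice} and \eqref{coalg}. The equality
holds for $u_\la\otimes u_\mu$. Suppose that it holds for $p=b\otimes c$ and that
$\tf_ip\ne0$. If $\tf_i$ acts on $b$, then $\vp_i(p)=\vp_i(b)$ by \eqref{rule}, so
$\Ga(p)$ and $\Ga(b)$ change by the same rule in (a). If $\tf_i$ acts on $c$, then
$\vp_i(p)>\vp_i(b)$. In this case either $\vp_i(p)\ge2$ and $\Ga(p)$ does not
change, or $\vp_i(p)=1$ and $\vp_i(b)=0$, so that
$\Ga(\tf_ip)W_\la=\Ga(b)\cup s_i\Ga(b)=\Ga(b)$. Thus the equality holds for
$\tf_ip$.
\end{proof}

Given $x\in W$ and $b\in B(\la)$, choose $N$ as in \eqref{path}. Put $x_0=x$ and,
as long as possible, define by (D2)
\begin{equation}\label{star}
x_j=\min\{z\in W\mid z\ge x_{j-1},\ z\la=\nu_j\},\qquad x\star b=x_N.
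\end{equation}
For extremal $b$ one can take $N=1$.

\begin{lemma}\label{chev}
The element $x\star b$ exists if and only if $b\in B^x(\la)$. In that case it does
not depend on $N$, and for all $\mu\in P^+$ and $c\in B(\mu)$,
\[
b\otimes c\in B^x(\la+\mu)\iff c\in B^{x\star b}(\mu).
\]
\end{lemma}

\begin{proof}
We first show that, for $\nu\in W\la$,
\begin{equation}\label{extremal}
u_\nu\otimes c\in B^x(\la+\mu)\iff
c\in B^z(\mu)\text{ for some $z\ge x$ with $z\la=\nu$.}
\end{equation}
Suppose that such a $z$ exists, and work over $\cA$. By Theorem \ref{kash}(a),
$G(c)=gv_{z\mu}$ for a canonical basis element $g$ of $\UU_-$. Now $\Delta(g)$ is
$1\otimes g$ plus terms whose first factor has negative degree. So
$v_\nu\otimes G(c)$ has coefficient $1$ in $\iota(gv_{z(\la+\mu)})$. Hence
$gv_{z(\la+\mu)}=G(p)$ for some $p\in B^z(\la+\mu)$, and \eqref{lattice} forces
$p=u_\nu\otimes c$. As $\Ga(p)$ is a lower set, $x\in\Ga(p)$.

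Conversely, let $x\in\Ga(u_\nu\otimes c)=W^{\le\kappa}W_{\la+\mu}$. By (D2) there
is a $z\ge x$ in $\kappa W_{\la+\mu}$. Lemma \ref{final}(c) gives $z\in\Ga(c)$ and
$W^{\le\kappa}W_\la=\Ga(u_\nu)$. By Lemma \ref{final}(b) the latter implies
$\nu=\kappa\la=z\la$. This proves \eqref{extremal}. Since $\Ga(c)$ is a lower set,
it is enough to test the least $z\ge x$ with $z\la=\nu$.

Now let $b$ be arbitrary. By \eqref{rule}, the map
$\sigma=\sigma_N\otimes\sigma_N$ from $B(\la)\otimes B(\mu)$ to
$B(N\la)\otimes B(N\mu)$ again multiplies $\wt,\ve_i,\vp_i$ by $N$ and satisfies
$\sigma\tf_i=\tf_i^N\sigma$. It takes the highest element of the component of $p$
to the highest element of the component of $\sigma(p)$. So $p\in B(\la+\mu)$ if
and only if $\sigma(p)\in B(N\la+N\mu)$. For such $p$ we have
$\Ga(\sigma(p))=\Ga(p)$, by Lemma \ref{final}(a) and induction from the highest
element. Therefore $b\otimes c\in B^x(\la+\mu)$ if and only if
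\[
u_{\nu_1}\otimes\dots\otimes u_{\nu_N}\otimes\sigma_N(c)\in B^x(N\la+N\mu).
\]
Apply \eqref{extremal} $N$ times. The condition becomes: $x_1,\dots,x_N$ exist, and
$x_N$ lies in $\Ga(\sigma_N(c))=\Ga(c)$. Taking $\mu=0$ gives the criterion for
existence. For regular $\mu$ the set $B^z(\mu)$ determines $z$, by Lemma
\ref{final}(b), which gives the independence of $N$.
\end{proof}

\begin{lemma}\label{initial}
Let $\mu$ be regular and $b\otimes c\in B(\la+\mu)$. If $c\in B_w(\mu)$, then
$b\otimes c\in B_w(\la+\mu)$.
\end{lemma}

\begin{proof}
By \eqref{rule}, the second factor of $\te_i^{\max}(b\otimes c)$ is
$\te_i^{\max}c$. Theorem \ref{kash}(b) thus reduces the claim to $w=1$, where
$c=u_\mu$. Since $\mu$ is regular,
$\tf_i(u_\la\otimes u_\mu)=u_\la\otimes\tf_iu_\mu$ for every $i$. So
$u_\la\otimes u_\mu$ is the only element of $B(\la+\mu)$ with second factor
$u_\mu$.
\end{proof}

\subsection{}
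We turn to products in $R^+$. Define a partial order on $B(\la)$ by
\[
b'\prec b\quad\text{if}\quad\wt b'>\wt b\ \text{ and }\ \Ga(b')\subseteq\Ga(b).
\]
Each element has finitely many predecessors. Call $\Sig\subseteq B(\la)$
\emph{closed} if $b'\prec b\in\Sig$ implies $b'\in\Sig$. The sets
$B(\la)\setminus B^y(\la)$ are closed. Write
$\xi_\Sig=\Span\{\xi_b\mid b\in\Sig\}$, and set $\xi_{b\otimes c}=0$ if
$b\otimes c\notin B(\la+\mu)$.

\begin{lemma}\label{products}
Let $b\in B(\la)$, $c\in B(\mu)$, and let $\Sig\subseteq B(\la)$ be closed. Then
\begin{gather}
\xi_b\xi_c-\xi_{b\otimes c}\in
\Span\{\xi_{b'\otimes c'}\mid b'\prec b,\ c'\in B(\mu)\},\label{tri}\\
\xi_\Sig V(\mu)^*=\Span\{\xi_{b'\otimes c'}\mid b'\in\Sig,\ c'\in B(\mu)\},
\label{span}\\
\xi_c\xi_b-q^{\lcor\wt b,\wt c\rcor-\lcor\la,\mu\rcor}\xi_b\xi_c\in
\sum_{b'\prec b}\xi_{b'}V(\mu)^*.\label{comm}
\end{gather}
In particular, $\xi_\Sig R^+=R^+\xi_\Sig$ is a based two-sided ideal.
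\end{lemma}

\begin{proof}
It suffices to work over $\cA$. Let $\Theta$ be Lusztig's quasi-$R$-matrix over
$\Qset(t)$. Both $\Theta$ and $\Theta^{-1}$ are of the form
$1\otimes1+\sum u^-\otimes u^+$, where the $u^\mp$ lie in the negative and positive
halves and have nonzero degrees. By \cite[Theorem 4.1.2]{L}, the operator
$\Psi(m)=\Theta\,\overline m$ on $V(\la)\otimes V(\mu)$ satisfies
$\Psi(um)=\overline u\,\Psi(m)$; here the bar involution acts on both factors of
$m$. As $\Psi$ fixes $v_\la\otimes v_\mu$, it fixes $\iota G(p)$ for every
$p=b'\otimes c'\in B(\la+\mu)$.

Consider a term $G(b)\otimes G(c)$ of $\iota G(p)$ for which $\wt b$ is maximal.
Its coefficient is bar invariant, so $b\otimes c=p$ by \eqref{lattice}, and the
coefficient is $1$. All other terms $G(b)\otimes G(c)$ therefore have
$\wt b<\wt b'$. They also have $\Ga(p)\subseteq\Ga(b)$ by \eqref{coalg}, whence
$\Ga(b')=\Ga(p)W_\la\subseteq\Ga(b)$ by Lemma \ref{final}. So $b'\prec b$ for these
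terms. Dualizing gives \eqref{tri}, and \eqref{span} follows by induction along
$\prec$.

Let $\Pi$ act on $V(\la)_\nu\otimes V(\mu)_{\nu'}$ by
$t^{\lcor\la,\mu\rcor-\lcor\nu,\nu'\rcor}$, and let $s$ be the flip. By
\cite[Theorem 32.1.5]{L}, $\Theta\Pi s$ is a module isomorphism from
$V(\mu)\otimes V(\la)$ to $V(\la)\otimes V(\mu)$ over $\Qset(t)$. It takes
$v_\mu\otimes v_\la$ to $v_\la\otimes v_\mu$, so
$\Pi s\,\iota_{\mu,\la}=\Theta^{-1}\iota_{\la,\mu}$. Applying $\xi_b\otimes\xi_c$
we get
\[
t^{\lcor\la,\mu\rcor-\lcor\wt b,\wt c\rcor}\xi_c\xi_b
=\xi_b\xi_c+\sum(\xi_b\circ u^-)(\xi_c\circ u^+).
\]
Every $V^x(\la)$ is stable under $u^-$, so $\xi_b\circ u^-$ is a combination of
the $\xi_{b'}$ with $b'\prec b$. This proves \eqref{comm} over $\Qset(t)$. Its left
side is defined over $\cA$, and its right side is based by \eqref{span}. Hence
\eqref{comm} holds over $\cA$. The last assertion follows by induction along
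$\prec$.
\end{proof}

\begin{theorem}\label{joseph}
For all symmetrizable $\g$, all $(\KK,q)$ and all $y\in W$, the ideal $Q(y)^-$ of
$R^+$ is generated, both as a left and as a right ideal, by the spaces
$V^y(\om_i)^\perp$, $1\le i\le r$.
\end{theorem}

For finite dimensional $\g$, characteristic $0$ and transcendental $q$ this is
Joseph's theorem \cite[Th\'eor\`eme 3]{J}.

\begin{proof}
Let $p\in B(\nu)\setminus B^y(\nu)$ and $\Ga(p)=W^{\le\kappa}W_\nu$. By (D1) there
is an $i$ with $\nu-\om_i\in P^+$ and $yW_{\om_i}\not\le\kappa W_{\om_i}$. Write
$p=b\otimes c$ in $B(\om_i)\otimes B(\nu-\om_i)$. By Lemma \ref{final}(c), $b$ lies
in the closed set $\Sig=B(\om_i)\setminus B^y(\om_i)$. So
$\xi_p\in\xi_\Sig R^+=R^+\xi_\Sig$ by Lemma \ref{products}.
\end{proof}

\subsection{}
Next we pass to $A_w$ and adjoin one generator at a time. For $x\in W$ and a closed
set $\Sig\subseteq B(\la)$, consider the two-sided ideal
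\[
J(x,\Sig)=d\big(Q(x)^-+\xi_\Sig R^+\big)=I_w(x)+\sum_{b\in\Sig}d_bA_w.
\]

\begin{proposition}\label{step}
Suppose that $b\in B(\la)\setminus\Sig$ and that $\Sig$ and $\Sig\cup\{b\}$ are
closed. Put $J=J(x,\Sig)$.

{\rm(a)} For all $a\in A_w$ we have
$d_ba\equiv\big((-\wt b-w\la)\cdot a\big)d_b$ modulo $J$.

{\rm(b)} If $b\in B^x(\la)$, then $\{a\in A_w\mid d_ba\in J\}=I_w(x\star b)$.

{\rm(c)} We have $d_b\notin J$ if and only if $b\in B^x(\la)$ and $x\star b\le w$.
\end{proposition}

\begin{proof}
(a) We may take $a=d_c$ with $c\in B(\mu)$. Write $\wt b=w\la+\beta$ and
$\wt c=w\mu+\ga$. The exponent in \eqref{comm} is
$\lcor w\mu,\beta\rcor+\lcor\wt b,\ga\rcor$. By \eqref{mult},
$d_{\xi_c\xi_b}=q^{\lcor w\mu,\beta\rcor}d_cd_b$ and
$d_{\xi_b\xi_c}=q^{\lcor w\la,\ga\rcor}d_bd_c$. Hence
$d_cd_b\equiv q^{\lcor\wt b+w\la,\ga\rcor}d_bd_c$ modulo $J$.

(b) Put $z=x\star b$ and $L=Q(x)^-+\xi_\Sig R^+$. By \eqref{span},
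$L\cap V(\la+\mu)^*$ is spanned by the $\xi_{b'\otimes c}$ for which $b'\in\Sig$ or
$b'\otimes c\notin B^x(\la+\mu)$. By \eqref{tri},
\begin{equation}\label{lead}
\xi_b\xi_c\equiv\xi_{b\otimes c}\pmod L.
\end{equation}
If $c\notin B^z(\mu)$, then $\xi_{b\otimes c}\in L$ by Lemma \ref{chev}. Thus
$d_bI_w(z)\subseteq J$.

Conversely, let $a$ be homogeneous with $d_ba\in J$. By \eqref{mult} and
\eqref{sat} we can write $a=d_\eta$, where $\eta=\sum_ck_c\xi_c\in V(\mu)^*$,
the weight $\mu$ is regular, and $\xi_b\eta\in L+Q(w)^+$. By \eqref{lead},
$\sum_ck_c\xi_{b\otimes c}$ lies in the based ideal $L+Q(w)^+$. Let
$c\in B^z(\mu)\cap B_w(\mu)$. Lemmas \ref{chev} and \ref{initial} show that
$b\otimes c\in B^x(\la+\mu)\cap B_w(\la+\mu)$. As $b\notin\Sig$, the basis element
$\xi_{b\otimes c}$ is not among those which span $L+Q(w)^+$. Hence $k_c=0$.
Therefore $\eta\in Q(z)^-+Q(w)^+$ and $a\in I_w(z)$.

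(c) If $b\notin B^x(\la)$, then $d_b\in I_w(x)\subseteq J$. Otherwise, by (b),
$d_b\in J$ if and only if $1\in I_w(z)$. By \eqref{sat} this means that
$u_{w\mu}\notin B^z(\mu)$ for some regular $\mu$. By Lemma \ref{final}(b) that is
equivalent to $z\not\le w$.
\end{proof}

\subsection{}
Fix $y\le w$. Choose any list of distinct indices $i_1,\dots,i_m$ which includes
every $i$ with $ys_i<y$. For $0\le j\le m$ put $\la_j=\om_{i_1}+\dots+\om_{i_j}$,
and let $y_j$ be the shortest element of $yW_{\la_j}$. Then $y_0=1$ and $y_m=y$.
Using \eqref{star}, define
\[
\Om_j=\{b\in B^{y_{j-1}}(\om_{i_j})\setminus B^y(\om_{i_j})\mid
y_{j-1}\star b\le w\},\qquad1\le j\le m.
\]
These sets do not depend on $(\KK,q)$. By Proposition \ref{step}(c) with
$\Sig=\{b'\mid b'\prec b\}$, we have $d_b\ne0$ for $b\in\Om_j$. So $\Om_j$ is
contained in the finite set $B_w(\om_{i_j})$. List the elements of $\Om_1$, then
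those of $\Om_2$, and so on, in such a way that within each $\Om_j$ the element
$b'$ comes before $b$ whenever $\wt b'>\wt b$. Call the resulting list
$b_1,\dots,b_n$.

\begin{theorem}\label{main}
Let $\g$ be any symmetrizable Kac--Moody algebra, $\KK$ any nonzero commutative
ring, $q$ any unit of $\KK$, and $y\le w$. Then $d_{b_1},\dots,d_{b_n}$ is a
$P$-polynormal generating sequence of $I_w(y)$.

More precisely, the right ideals $J_k=d_{b_1}A_w+\dots+d_{b_k}A_w$ are two-sided,
and $0=J_0\subsetneq J_1\subsetneq\dots\subsetneq J_n=I_w(y)$. If $b_k\in\Om_j$,
then
\[
d_{b_k}a\equiv\big((-\wt b_k-w\om_{i_j})\cdot a\big)d_{b_k}\pmod{J_{k-1}}
\quad\text{for all }a\in A_w,
\]
and $a\mapsto d_{b_k}a$ induces an isomorphism of right $A_w$-modules
\[
A_w/I_w(y_{j-1}\star b_k)\ \xrightarrow{\ \sim\ }\ J_k/J_{k-1}.
\]
\end{theorem}

\begin{proof}
Fix $j$, and put $\om=\om_{i_j}$, $x=y_{j-1}$ and
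$\Sig_j=B(\om)\setminus B^y(\om)$. We claim that
\begin{equation}\label{block}
J(x,\Sig_j)=I_w(y_j).
\end{equation}
It is enough to compare the based ideals $Q(x)^-+\xi_{\Sig_j}R^+$ and $Q(y_j)^-$ in
a regular degree $\nu$. Let $p=b\otimes c\in B(\nu)\subseteq B(\om)\otimes
B(\nu-\om)$, with $\Ga(p)=W^{\le\kappa}$. By \eqref{span}, $\xi_p$ lies outside the
first ideal exactly when $x\le\kappa$ and $y\in\Ga(b)=W^{\le\kappa}W_\om$. These
conditions say that $yW_{\la_{j-1}}\le\kappa W_{\la_{j-1}}$ and
$yW_\om\le\kappa W_\om$. By (D1) they are equivalent to $y_j\le\kappa$, that is, to
$\xi_p\notin Q(y_j)^-$. This proves \eqref{block}.

If $b\in\Sig_j\setminus\Om_j$, then $d_b\in J(x,\{b'\mid b'\prec b\})$ by
Proposition \ref{step}(c). Induction along $\prec$ therefore gives
\begin{equation}\label{prune}
J(x,\Sig)=I_w(x)+\sum_{b\in\Sig\cap\Om_j}d_bA_w
\quad\text{for every closed }\Sig\subseteq\Sig_j.
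\end{equation}
Since $I_w(1)=0$, equations \eqref{block} and \eqref{prune} show by induction on
$j$ that the $d_b$ with $b\in\Om_1\sqcup\dots\sqcup\Om_j$ generate $I_w(y_j)$ as a
right ideal. In particular $J_n=I_w(y)$.

Now let $b_k\in\Om_j$. Let $\Sig\subseteq\Sig_j$ be the smallest closed set which
contains all $b'\prec b_k$ and all elements of $\Om_j$ listed before $b_k$. By the
choice of the ordering, $\Sig\cap\Om_j$ consists precisely of the elements of
$\Om_j$ listed before $b_k$. Hence $b_k\notin\Sig$, and $J_{k-1}=J(x,\Sig)$ by
\eqref{prune}. In particular $J_{k-1}$ is two-sided. The set $\Sig\cup\{b_k\}$ is
closed, and the remaining assertions are those of Proposition \ref{step}.
\end{proof}

\begin{corollary}[Yakimov's conjecture]\label{conj}
Let $\KK$ be any field, let $q\in\KK^*$ not be a root of unity, and let $y\le w$.
For each $i$ choose a homogeneous basis of the space
$\{d_\xi\mid\xi\in V^y(\om_i)^\perp\}$. Order the disjoint union of these bases so
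that, within each basis, elements of degree $\ga'$ precede those of degree $\ga$
whenever $\ga'>\ga$. Then the image of this sequence under $\psi_w$ is a
$P$-polynormal generating sequence of the invariant prime $\psi_w(I_w(y))$ of
$\UU^w_-$. Thus \cite[Theorem 3.4]{Y} holds for all such $\KK$ and $q$, and for all
symmetrizable $\g$.
\end{corollary}

\begin{proof}
The sequence generates $I_w(y)$ by Theorem \ref{main}. A term from the $i$-th
basis is a combination of the $d_b$ with $b\notin B^y(\om_i)$ of one weight $\nu$.
Let $\Sig=\{b'\in B(\om_i)\setminus B^y(\om_i)\mid\wt b'>\nu\}$. The $d_{b'}$ with
$b'\in\Sig$ are combinations of earlier terms. So Proposition \ref{step}(a) with
$x=1$ shows that the sequence is $P$-polynormal. Now apply Theorem \ref{ident}.
\end{proof}

\begin{example}
In type $A$ the crystal $B(\om_i)$ consists of $i$-element sets $b$, and $x\star b$
is the least permutation $z\ge x$ with $z\{1,\dots,i\}=b$. Take $y=w=3412$, which
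gives the augmentation ideal of $2\times2$ quantum matrices. The sequence of
\cite[Theorem 4.4]{Y} has nine terms. The one-element list $(2)$ gives five terms.
The list $(1,3,2)$ gives the four terms $\{1\}$, $\{2\}$, $\{1,2,3\}$, $\{1,3\}$,
with quotients $A_w/I_w(z)$ for $z=1234$, $2134$, $3124$, $3142$. So the length
depends on the list. We do not claim that some list always gives a shortest
polynormal sequence.
\end{example}

\section{The Goodearl--Lenagan conjecture in other types}\label{minors}

\subsection{}
In this section $\g$ is finite dimensional and simple, and we decide when the
generators can be taken to be quantum minors. A \emph{generalized quantum minor} is
a nonzero functional on $\UU_+$ of the form
\[
D_{\nu',\nu}(u)=\xi_{u_{\nu'}}(uv_\nu),\qquad\nu,\nu'\in W\mu,\quad\mu\in P^+.
\]
We require neither that $\mu$ be fundamental nor that $\nu=w\mu$. By Theorem
\ref{kash}(a) these functionals belong to the dual canonical basis, and the subset
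which they form does not depend on $(\KK,q)$.

\begin{theorem}\label{types}
For every $(\KK,q)$ the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $\g$ is of type $A_r$ or $B_2$.
\item[(ii)] Every $I_w(y)$, $y\le w$, has a $P$-polynormal generating sequence
consisting of generalized quantum minors.
\item[(iii)] Every $I_w(y)$, $y\le w$, is generated as a two-sided ideal by the
generalized quantum minors which it contains.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). If $b$ is extremal and $d_b\ne0$, then $d_b$ is a minor. So
Theorem \ref{main} settles type $A$. In type $B_2$, with $\al_1$ long, the only
nonextremal element of a fundamental crystal is the element $b\in B(\om_1)$ of
weight $0$. If $d_b\ne0$, its degree is $\al_2$ or $\al_1+\al_2$. In the first case
$d_b=D_{\om_2,s_2\om_2}$. In degree $\al_1+\al_2$ the canonical basis is
$\{E_1E_2,E_2E_1\}$. Both $d_b$ and $D_{\om_2,s_1s_2\om_2}$ vanish on $E_1E_2$ by
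weights, so in the second case they are equal.

The implication (ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). Suppose that (iii) holds and that $\g$ is not of type $A_r$
or $B_2$. Let $\la$ be the highest short root in type $C_r$, $r\ge3$, and the
highest root in the other types. In each case $\la$ is a fundamental weight $\om_i$,
and $\al_i\in W\la$. Since $\lcor\la,\la^\vee\rcor=2$, the coefficient of
$\al_i^\vee$ in $\la^\vee$ is $2$, and so is the coefficient of $\al_i$ in $\la$.
Let $w$ and $y$ be the shortest elements with $w\la=-\la$ and $y\la=-\al_i$. Then
$y\le w$, and $i$ is the only descent of $y$.

Call the coefficient of $\al_i$ in an element of $Q$ its \emph{level}. The set
$B^y(\la)$ consists of all elements whose weight has negative level. This can be
checked for $\KK=\Cset$, $q=1$. For the adjoint module, $V^y(\la)$ is the ideal of
$\mathfrak n_-$ generated by the root space of $-\al_i$, and the claim follows. In
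type $C_r$ the weights of negative level are $-\epsilon_a\pm\epsilon_k$
$(a\le2<k)$ and $-\epsilon_1-\epsilon_2$. Each is reached from
$-\al_2=\epsilon_3-\epsilon_2$ by simple reflections which lower the weight, and
the claim follows again.

Theorem \ref{main}, with the one-element list $(i)$, now shows that $I_w(y)$ lives
in degrees of level at least $2$. Next, $w^{-1}\la=-\la$, so $w^{-1}=w$ by
minimality, and $w^{-1}\al_j>0$ for $j\ne i$. Hence $E_j^{(k)}v_{w\mu}=0$ for
$j\ne i$, $k\ge1$ and $\mu\in P^+$. It follows that the scalars are the only
elements of $A_w$ of level $0$. As $\la$ has level $2$, condition (iii) forces the
component of $I_w(y)$ of degree $\la$ to be spanned by minors.

Let $b\in B(\la)=B_w(\la)$ have weight $0$. Then $d_b$ is a dual canonical basis
element in this component, so $d_b=D_{\nu+\la,\nu}$ for some $\nu$. This equality
does not depend on $(\KK,q)$, and from now on we take $\KK=\Cset$, $q=1$. Let
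$e_\la$ be a Chevalley root vector. The weights $\nu$ and $\nu+\la$ have the same
length, so $\lcor\nu,\la^\vee\rcor=-1$. Since $v_\nu$ is extremal,
$e_\la v_\nu=\pm v_{\nu+\la}$. Thus $d_b(e_\la)=\pm1$ for each $b$ of weight $0$,
that is,
\begin{equation}\label{signs}
e_\la v_{-\la}=\sum_{\wt b=0}\pm G(b).
\end{equation}

Suppose that $V(\la)=\g$, with $v_\la=e_\la$. Every canonical basis vector other
than $v_\la$ lies in the image of some $F_j$ \cite[\S14.3]{L}. So the $G(b)$ of
weight $0$ are multiples of the simple coroots. By Theorem \ref{kash}(a), one of
them is $F_iv_{\al_i}=\pm\al_i^\vee$. Its coefficient in
$e_\la v_{-\la}=\pm\la^\vee$ is $\pm2$, contradicting \eqref{signs}.

In type $C_r$, the module $V(\la)$ is the kernel of the contraction
$\bigwedge^2\Cset^{2r}\to\Cset$. Let $x_{\pm k}\in\Cset^{2r}$ have weight
$\pm\epsilon_k$. Both $e_\la v_{-\la}$ and the canonical basis vector
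$F_1v_{\al_1}$ lie in the span of $x_1\wedge x_{-1}$ and $x_2\wedge x_{-2}$. This
plane meets $V(\la)$ in a line, so the two vectors are proportional. But
\eqref{signs} has $r-1\ge2$ terms, which is again a contradiction.
\end{proof}

\section{Polynormality for quantum Grassmannians}\label{grass}

\subsection{}
In this section $\KK$ is a field, $q$ is not a root of unity,
$\g=\mathfrak{sl}_n$ and $\om=\om_m$. The quantum Grassmannian is the subalgebra
\[
S=\bigoplus_{N\ge0}V(N\om)^*\subseteq R^+.
\]
The elements $b\in B(\om)$ are the $m$-element subsets of $\{1,\dots,n\}$, and the
$\xi_b$ are the quantum Pl\"ucker coordinates, up to scalars. An ideal of $S$ is
invariant under the torus $(\KK^*)^n$ when it is graded by $N$ and by weights.
Call $\Sig\subseteq B(\om)$ a \emph{Schubert set} if
$\Sig=B(\om)\setminus B^x(\om)$ for some $x$, and write $\Sig+k$ for its shift by
$k$ modulo $n$. We use the following known results.
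\begin{enumerate}
\item[(G1)] The invariant primes of $S$ are the augmentation ideal and the ideals
\[
\pp(y,w)=\bigoplus_N\{\xi\in V(N\om)^*\mid d_\xi\in I_w(y)\},
\]
where $w$ is shortest in $wW_\om$ and $y\le w$ \cite[\S3]{Y2}; see also \cite{LLR}.
The ideal generated by a Schubert set is prime \cite{LR}.
\item[(G2)] For algebraically closed $\KK$, the twisted cyclic shift of \cite{LL}
is a linear automorphism $\theta$ of $S$ which preserves $N$ and permutes the
weight spaces. It sends $\xi_b$ to a multiple of $\xi_{b+1}$ for $b\in B(\om)$,
satisfies $\theta(aa')\in\KK^*\theta(a)\theta(a')$ for homogeneous $a,a'$, and
permutes the invariant primes.
\item[(G3)] For transcendental $q$, each $\pp(y,w)$ is generated by the Pl\"ucker
coordinates in the complement of a positroid \cite[Theorem 1.1 and \S11]{LLN}. Such
a complement is a union of shifts of Schubert sets \cite{Oh}.
\end{enumerate}

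\begin{theorem}\label{grassthm}
Let $\KK$ be any field and let $q\in\KK^*$ not be a root of unity. Every torus
invariant prime ideal of the quantum Grassmannian has a polynormal generating
sequence consisting of quantum Pl\"ucker coordinates.
\end{theorem}

The case of transcendental $q$ is due to Launois, Lenagan and Nolan \cite{LLN}, and
we deduce the general case from it.

\begin{proof}
By the last paragraph of \S\ref{algebras}, $\pp(y,w)$ is based, with an index set
which does not depend on $(\KK,q)$. Generation and normality descend along field
extensions, so we may assume that $\KK$ is algebraically closed.

Let $\Sig\subseteq B(\om)$ be closed. By \eqref{comm}, the $\xi_b$ with $b\in\Sig$,
listed with higher weights first, form a polynormal generating sequence of the
ideal $\xi_\Sig S$. By \eqref{span}, the Hilbert series of this ideal does not
depend on $(\KK,q)$. The case $\Sig=B(\om)$ gives the augmentation ideal.

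Now let $\Sig$ be a Schubert set. By (G1) and (G2),
$L=\xi_{\Sig+k}S=\theta^k(\xi_\Sig S)$ is an invariant prime. It has a polynormal
generating sequence of Pl\"ucker coordinates, and the same Hilbert series as
$\xi_\Sig S$. Let $L_0$ be the corresponding ideal over
$\KK_0=\overline{\Qset(t)}$ with $q=t$. By (G1) it is based; let $X$ be its index
set. Since the structure constants of $S$ lie in $\cA$, the $\KK$-span of
$\{\xi_p\mid p\in X\}$ is an ideal. It contains $\xi_{\Sig+k}$, and hence $L$. It
also has the same Hilbert series as $L$, so it equals $L$. Thus each ideal
$\xi_{\Sig+k}S$ is based, with an index set which does not depend on $(\KK,q)$.

By (G3), over $\KK_0$ the ideal $\pp(y,w)$ is a sum of ideals $\xi_{\Sig+k}S$. This
says that its index set is the union of theirs. So the same equality of ideals
holds over $\KK$. Concatenating the polynormal sequences of the summands completes
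the proof.
\end{proof}

\begin{thebibliography}{GLen}

\bibitem[BW]{BW} H. Bao and W. Wang, \emph{Canonical bases in tensor products
revisited}, Amer. J. Math. \textbf{138} (2016), 1731--1738.

\bibitem[BB]{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups},
Grad. Texts in Math. 231, Springer, 2005.

\bibitem[BG]{BG} K. A. Brown and K. R. Goodearl, \emph{Prime spectra of quantum
semisimple groups}, Trans. Amer. Math. Soc. \textbf{348} (1996), 2465--2502.

\bibitem[Cas]{Cas} K. Casteels, \emph{Quantum matrices by paths}, Algebra Number
Theory \textbf{8} (2014), 1857--1912.

\bibitem[De]{De} V. V. Deodhar, \emph{A splitting criterion for the Bruhat orderings
on Coxeter groups}, Comm. Algebra \textbf{15} (1987), 1889--1894.

\bibitem[GLa]{GLa} K. R. Goodearl and S. Launois, \emph{Catenarity in quantum
nilpotent algebras}, Proc. Amer. Math. Soc. Ser. B \textbf{7} (2020),
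arXiv:2008.01423.

\bibitem[GLen]{GLen} K. R. Goodearl and T. H. Lenagan, \emph{Winding-invariant prime
ideals in quantum $3\times3$ matrices}, J. Algebra \textbf{260} (2003), 657--687.

\bibitem[J]{J} A. Joseph, \emph{Sur les id\'eaux g\'en\'eriques de l'alg\`ebre des
fonctions sur un groupe quantique}, C. R. Acad. Sci. Paris S\'er. I \textbf{321}
(1995), 135--140.

\bibitem[K1]{K1} M. Kashiwara, \emph{The crystal base and Littelmann's refined
Demazure character formula}, Duke Math. J. \textbf{71} (1993), 839--858.

\bibitem[K2]{K2} M. Kashiwara, \emph{Crystal bases of modified quantized enveloping
algebra}, Duke Math. J. \textbf{73} (1994), 383--413.

\bibitem[K3]{K3} M. Kashiwara, \emph{Similarity of crystal bases}, Contemp. Math.
\textbf{194} (1996), 177--186.

\bibitem[LaL]{LaL} V. Lakshmibai and P. Littelmann, \emph{Richardson varieties and
equivariant $K$-theory}, J. Algebra \textbf{260} (2003), arXiv:math/0201075.

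\bibitem[LL]{LL} S. Launois and T. H. Lenagan, \emph{Twisting the quantum
grassmannian}, Proc. Amer. Math. Soc. \textbf{139} (2011), 99--110.

\bibitem[LLN]{LLN} S. Launois, T. H. Lenagan and B. M. Nolan, \emph{Total positivity
is a quantum phenomenon: the grassmannian case}, Mem. Amer. Math. Soc. \textbf{291}
(2023), arXiv:1906.06199.

\bibitem[LLR]{LLR} S. Launois, T. H. Lenagan and L. Rigal, \emph{Prime ideals in the
quantum grassmannian}, Selecta Math. \textbf{13} (2008), 697--725.

\bibitem[LR]{LR} T. H. Lenagan and L. Rigal, \emph{Quantum analogues of Schubert
varieties in the grassmannian}, Glasgow Math. J. \textbf{50} (2008), 55--70.

\bibitem[LY]{LY} T. H. Lenagan and M. T. Yakimov, \emph{Prime factors of quantum
Schubert cell algebras and clusters for quantum Richardson varieties}, J. Reine
Angew. Math. \textbf{750} (2019), arXiv:1503.06297.

\bibitem[LSh]{LSh} C. Lenart and M. Shimozono, \emph{Equivariant $K$-Chevalley rules
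for Kac--Moody flag manifolds}, Amer. J. Math. \textbf{136} (2014), arXiv:1203.3237.

\bibitem[Li]{Li} P. Littelmann, \emph{Contracting modules and standard monomial
theory for symmetrizable Kac--Moody algebras}, J. Amer. Math. Soc. \textbf{11}
(1998), 551--567.

\bibitem[LiS]{LiS} P. Littelmann and C. S. Seshadri, \emph{A Pieri--Chevalley type
formula for $K(G/B)$ and standard monomial theory}, in: Studies in memory of Issai
Schur, Progr. Math. 210, Birkh\"auser, 2003.

\bibitem[L]{L} G. Lusztig, \emph{Introduction to quantum groups}, Progr. Math. 110,
Birkh\"auser, 1993.

\bibitem[Oh]{Oh} S. Oh, \emph{Positroids and Schubert matroids}, J. Combin. Theory
Ser. A \textbf{118} (2011), 2426--2435.

\bibitem[PR]{PR} H. Pittie and A. Ram, \emph{A Pieri--Chevalley formula for
$K(G/B)$}, arXiv:math/0401332.

\bibitem[Ra]{Ra} A. Ramanathan, \emph{Equations defining Schubert varieties and
Frobenius splitting of diagonals}, Publ. Math. IH\'ES \textbf{65} (1987), 61--90.

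\bibitem[Ta]{Ta} T. Tanisaki, \emph{Characters of integrable highest weight modules
over a quantum group}, arXiv:1506.00826.

\bibitem[Y1]{Y1} M. Yakimov, \emph{Invariant prime ideals in quantizations of
nilpotent Lie algebras}, Proc. London Math. Soc. \textbf{101} (2010),
arXiv:0905.0852.

\bibitem[Y2]{Y2} M. Yakimov, \emph{A classification of $H$-primes of quantum partial
flag varieties}, Proc. Amer. Math. Soc. \textbf{138} (2010), arXiv:0910.0997.

\bibitem[Y3]{Y} M. Yakimov, \emph{A proof of the Goodearl--Lenagan polynormality
conjecture}, Int. Math. Res. Not. (2013), arXiv:1109.3065.

\end{thebibliography}
\end{document}
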